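\documentclass[intlimits, sumlimits]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amssymb, amsthm, bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Sn}{\mathcal{S}_{\mathrm{ns}}}

\begin{document}
\title{Askey--Wilson Shift Operators by Factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
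\subjclass[2020]{33D45, 20C08}
\keywords{Askey--Wilson polynomials, shift operators, factorisation method, Cherednik operator}

\begin{abstract}
We give short proofs of two results of Van Horssen and Schl\"osser: the classification of the shift operators for the symmetric Askey--Wilson polynomials, and the existence of shift operators for the non-symmetric ones. The non-symmetric operators are given by a single three-term formula, which we verify without inner products or matrix-valued polynomials. The classification rests on a cancellation argument for products of first-order operators. This argument also classifies the non-symmetric shift operators: for each admissible shift they form a free module of rank one, with an explicit generator, over the Laurent polynomials in the Cherednik operator.
\end{abstract}

\maketitle

\section{Introduction}
A shift operator maps a family of orthogonal polynomials to the same family with different parameters. In one variable such operators arise when the eigenvalue equation is written as a product of two first-order operators, which is the factorisation method of \cite{InHu51}. For the Askey--Wilson polynomials (from here on \emph{AW-polynomials}), one factorisation is contained in \cite[Section~5]{AsWi85}, and three more come from the contiguity operators of Kalnins and Miller \cite{KaMi89}. See also \cite{Ban99}, and \cite{HaIl06} for iterated factorisations in the Askey--Wilson setting. In higher rank, Opdam \cite{Opd89} and Cherednik \cite{Ch95} used shift operators to compute the norms of the Heckman--Opdam and Macdonald polynomials.

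Shift operators for non-symmetric polynomials are more recent. In the Heckman--Opdam case their existence was announced by Opdam and Toledano Laredo \cite[Section~6.4]{OpTL24}, and in rank one they were classified by Van Horssen and Van Pruijssen \cite{vHvP24}. The AW-polynomials were treated by Van Horssen and Schl\"osser \cite{vHS24}. Their main results concern a lattice $\Lambda\subset\Q^4$ of shifts, the Askey--Wilson operator $L$ and the Cherednik operator $Y$, and are as follows.
\begin{itemize}
\item[(A)] The symmetric shift operators with shift $0$ are the polynomials in $L$. Those with shift $h\in\Lambda$ form a free $K[L]$-module of rank one, generated by a product of the operators of \cite{AsWi85,KaMi89}. No other shifts occur.
\item[(B)] The non-symmetric shift operators with shift $0$ are the Laurent polynomials in $Y$. A non-zero one with shift $h$ exists if and only if $h\in\Lambda$, and it can be composed from operators that act explicitly on the non-symmetric AW-polynomials.
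\end{itemize}
For (A) they embed the shift operators into a twisted ring of Laurent polynomials and determine the image. For (B) they write the non-symmetric AW-polynomials as vectors in two different bases, diagonalise the resulting matrix weights, compute next-to-leading coefficients with creation operators, and test which matrices of symmetric shift operators give rise to scalar ones. They leave open the classification of the non-symmetric shift operators with non-zero shift.

In this article we reprove (A) and (B), and complete (B) to a classification. From the theory of AW-polynomials we need only the eigenvalue equations and the quadratic Hecke relations, which we recall in Section~\ref{sec:setup}. We keep the terminology of \cite{vHS24}, but use none of its results.

In Section~\ref{sec:sym} we prove (A). The shift $0$ and the restriction to $\Lambda$ are handled by the difference equation for the top coefficient. This step is the one in \cite{vHS24}, except that we count zeros instead of solving the equation. The idea of composing with an operator of opposite shift is also found there. The remainder of that proof is replaced by Lemma~\ref{lem:division}, which uses only cancellation.

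In Section~\ref{sec:nonsym} we prove (B). We write down one operator with three terms for each of the eight generators $\pm v_1,\dots,\pm v_4$ of $\Lambda$. It intertwines the two factors of $Y$ separately, because it maps their eigenspaces to one another, and this reduces to the identity
\[
q^m(1-z^2)+(q-1)z^{2m}=q-z^2\qquad(m=0,1).
\]
These eigenspaces are spanned by the two bases used in \cite{vHS24}, which go back to \cite{KoBo11} and \cite{Sch23}. A second application of Lemma~\ref{lem:division} then gives the classification, a $q$-analogue of the one in \cite{vHvP24}.

As in \cite{vHS24}, the parameters are indeterminates. Our arguments are specific to rank one, since they use division with remainder. We do not revisit the applications in \cite{vHS24} to norms and to the limit $q\to1$.

\section{Setup}\label{sec:setup}
Let $K=\Q(\tau_0,\widetilde\tau_0,\tau_1,\widetilde\tau_1,q^{1/2})$ be a field of rational functions in five indeterminates. Put $\tau:=\tau_0\tau_1$ and
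\[
(u_1,u_2,u_3,u_4)=(a,b,c,d):=\bigl(\tau_1\widetilde\tau_1,\,-\tau_1\widetilde\tau_1^{-1},\,q^{1/2}\tau_0\widetilde\tau_0,\,-q^{1/2}\tau_0\widetilde\tau_0^{-1}\bigr),
\]
so that $\tau_1^2=-ab$ and $\tau^2=abcd/q$. Let $\A:=K[z,z^{-1}]$. Write $\A_0\subset\A$ and $\F_0\subset K(z)$ for the invariants under $z\mapsto z^{-1}$.

\begin{notation}
Let $\epsilon_1,\dots,\epsilon_4$ be the standard basis of $\Q^4$, and let $\Lambda$ be the $\Z$-span of the orthonormal basis
\[
v_1=\tfrac12(1,1,1,1),\quad v_2=\tfrac12(1,1,-1,-1),\quad v_3=\tfrac12(1,-1,1,-1),\quad v_4=\tfrac12(1,-1,-1,1).
\]
The parameters above carry the label $k$, which we omit when it is clear. For $h\in\Q^4$, the label $k+h$ means that $\tau_1,\widetilde\tau_1$ are multiplied by $q^{(h_1\pm h_2)/2}$ and $\tau_0,\widetilde\tau_0$ by $q^{(h_3\pm h_4)/2}$. Thus $u_j$ becomes $q^{h_j}u_j$ and $\tau$ becomes $q^{h\cdot v_1}\tau$. If $h\notin\Lambda$, we adjoin the necessary roots of $q$ to $K$. The shifted parameters are again algebraically independent, so whatever we prove for $k$ also holds for $k+h$.
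\end{notation}

Let $T$ and $\pi$ be the automorphisms of $K(z)$ that substitute $q^{1/2}z$ and $q^{1/2}z^{-1}$ for $z$. Then $\pi^2=1$ and $\pi T=T^{-1}\pi$. The reflections $s_1:=T\pi$ and $s_0:=T^{-1}\pi$ substitute $z^{-1}$ and $qz^{-1}$ for $z$.

\begin{definition}
Let $\D$ be the ring of operators on $K(z)$ given by finite sums
\begin{equation}\label{eq:X}
X=\sum_{n\in\Z}c_n(z)T^n+\sum_{n\in\Z}d_n(z)T^n\pi,\qquad c_n,d_n\in K(z).
\end{equation}
The \emph{order} of $X\ne0$ is the largest $|n|$ with $(c_n,d_n)\ne(0,0)$. An operator $A(z)T+B(z)T^{-1}+C(z)\pi$ with $AB\neq0$ is called \emph{elementary}.
\end{definition}

\begin{lemma}\label{lem:order}\leavevmode
\begin{enumerate}
\item If \eqref{eq:X} annihilates $\A$, or if it annihilates $\A_0$ and all $d_n$ vanish, then all its coefficients vanish. In particular, the order is well-defined.
\item If $U$ is elementary and $X\ne0$ has order $r$, then $UX$ and $XU$ are non-zero of order $r+1$. In particular, $U$ can be cancelled on either side.
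\end{enumerate}
\end{lemma}
\begin{proof}
(i) The images of $z$ under the automorphisms $T^n,T^n\pi$ are pairwise distinct, and so are those of $z+z^{-1}$ under the $T^n$. Applying $X$ to the powers of $z$, respectively $z+z^{-1}$, therefore gives a Vandermonde system.

(ii) In either product, each of the coefficients of $T^{\pm(r+1)}$ and $T^{\pm(r+1)}\pi$ comes from a single pair of terms. It vanishes if and only if the corresponding one of $c_{\pm r},d_{\pm r}$ does.
\end{proof}

We now recall the AW-polynomials. Define $T_i:=\tau_i+\bm c_i(z)(s_i-1)$ for $i=0,1$, where
\[
\bm c_1(z):=\tau_1^{-1}\frac{(1-az)(1-bz)}{1-z^2},\qquad
\bm c_0(z):=\tau_0^{-1}\frac{(1-cz^{-1})(1-dz^{-1})}{1-qz^{-2}}.
\]
These operators satisfy the Hecke relations $T_i^{-1}=T_i-\tau_i+\tau_i^{-1}$. Put
\[
f(z):=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{\tau(1-z^2)(1-qz^2)},\qquad
g(z):=\frac{(1-qaz)(1-qbz)(1-cz)(1-dz)}{\tau(1-qz^2)(1-q^2z^2)},
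\]
and
\[
L:=f(z)(T^2-1)+f(z^{-1})(T^{-2}-1)+\tau+\tau^{-1},\qquad Y:=T_0T_1.
\]
Since $f(z)=\bm c_1(z)\bm c_0(z^{-1})$ and $g(z^{-1})=\bm c_0(z)\bm c_1(qz^{-1})$, we have
\begin{equation}\label{eq:Ytop}
Y^{-1}=f(z)T^2+(\text{order}\le1),\qquad Y=g(z^{-1})T^{-2}+(\text{order}\le1).
\end{equation}

The \emph{symmetric AW-polynomials} $(P_n)_{n\in\N_0}$ form a basis of $\A_0$, with $P_0=1$ and $P_n=z^n+z^{-n}+\text{l.o.t.}$ for $n>0$. The \emph{non-symmetric AW-polynomials} $(E_n)_{n\in\Z}$ form a basis of $\A$, with $E_n=z^n+\text{l.o.t.}$ for the ordering $1<z<z^{-1}<z^2<z^{-2}<\cdots$. By \cite[Section~5]{AsWi85} and \cite[Chapters~5 and~6]{Mac03}, for $n\in\N_0$ we have
\begin{equation}\label{eq:eigen}
\begin{gathered}
LP_n=(\tau q^n+\tau^{-1}q^{-n})P_n,\\
YE_{-n}=\tau q^nE_{-n},\qquad YE_{n+1}=\tau^{-1}q^{-n-1}E_{n+1}.
\end{gathered}
\end{equation}
All these eigenvalues are simple.

\begin{notation}\label{not:J}
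Throughout, $J$ is one of the eight subsets of $\{1,2,3,4\}$ of even size, and $\bar J$ is its complement. Put
\[
v_J:=v_1-\sum_{j\in J}\epsilon_j,\qquad \kappa:=\frac{|J|}2-1=-v_J\cdot v_1,\qquad
w_J:=\prod_{j\in J}q^{-1/2}u_j,\qquad \mu_J:=\frac{\tau}{w_J}.
\]
The $v_J$ are the eight vectors $\pm v_i$, and $v_{\bar J}=-v_J$. From the definitions,
\begin{equation}\label{eq:mu}
\mu_{J,k+h}=q^{h\cdot v_J}\mu_{J,k},\qquad \mu_{J,k}\,\mu_{\bar J,k}=q,\qquad\text{hence}\quad \mu_{\bar J,k+v_J}=\mu_{J,k}^{-1}.
\end{equation}
Every $h\in\Lambda$ can be written as $h=v_{J_1}+\dots+v_{J_N}$ with no two of the $J_l$ complementary. We call this a \emph{reduced expression}, and write
\[
k^{(l)}:=k+v_{J_1}+\dots+v_{J_l},\qquad \mu^{(l)}:=\mu_{J_l,k^{(l-1)}}.
\]
\end{notation}

\begin{lemma}\label{lem:distinct}
For a reduced expression and $l\ne m$, we have $\mu^{(l)}\ne\mu^{(m)}$ and $\mu^{(l)}\mu^{(m)}\notin q^{\Z}$. If $J_l\ne J_m$, then also $\mu^{(l)}/\mu^{(m)}\notin q^\Z$.
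\end{lemma}
\begin{proof}
Up to a power of $q$, the square of $\mu^{(l)}$ is the monomial in $a,b,c,d$ with exponent vector $2v_{J_l}$. This proves the last two claims. If $J_l=J_m$ and $l<m$, then by \eqref{eq:mu} we have $\mu^{(m)}=q^n\mu^{(l)}$, where $n\ge1$ counts the occurrences of $J_l$ among $J_l,\dots,J_{m-1}$.
\end{proof}

\section{Symmetric Shift Operators}\label{sec:sym}
\subsection{General Facts}
\begin{definition}
A \emph{symmetric difference operator} is an element $S=\sum_nc_n(z)T^n$ of $\D$ with $S\A_0\subset\A_0$. It is a \emph{symmetric shift operator} with shift $h\in\Q^4$ if $SP_{n,k}\in KP_{n-h\cdot v_1,k+h}$ for all $n\in\N_0$, where $P_m:=0$ for $m\notin\N_0$. These operators form the space $\Sy(h)$.
\end{definition}

By \eqref{eq:eigen} and Lemma~\ref{lem:order}(i), a symmetric difference operator $S$ lies in $\Sy(h)$ if and only if $SL_k=L_{k+h}S$. The same lemma, applied to $s_1Ss_1-S$, shows that every symmetric difference operator satisfies
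\begin{equation}\label{eq:reflect}
c_{-n}(z)=c_n(z^{-1}).
\end{equation}

\begin{lemma}\label{lem:top}
Let $\rho$ be $f$ or $g$, and let $r\in\Z$, $h\in\Q^4$. The solutions $\xi\in K(z)$ of
\begin{equation}\label{eq:top}
\xi(z)\,\rho_k(q^{r/2}z)=\rho_{k+h}(z)\,\xi(qz)
\end{equation}
form a $K$-vector space of dimension at most one. If there is a non-zero solution, then $h\in\Lambda$ and $h_j\in\frac r2+\Z$ for all $j$.
\end{lemma}
\begin{proof}
The quotient of two non-zero solutions is invariant under $z\mapsto qz$, hence constant. If $\xi\ne0$, then $\xi(qz)/\xi(z)=\rho_k(q^{r/2}z)/\rho_{k+h}(z)$ has equally many zeros and poles on every $q^\Z$-orbit in $K^\times$. On the orbit of $q^{-r/2}u_j^{-1}$ the numerator has one zero and no pole. The only zero of the denominator that can compensate for it lies on the orbit of $q^{-h_j}u_j^{-1}$. Hence $h_j\in\frac r2+\Z$.

Evaluating the same quotient at $z=0$ gives $q^{h\cdot v_1}\in q^\Z$. For $i>1$, the number $h\cdot(v_1-v_i)$ is a sum of two of the $h_j$, hence an integer. So all $h\cdot v_i$ are integers.
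\end{proof}

\subsection{Zero Shift}
\begin{theorem}\label{thm:sym-zero}
We have $\Sy(0)=K[L]$, and $\Sy(h)=0$ for $h\notin\Lambda$.
\end{theorem}
\begin{proof}
Let $S\in\Sy(h)$ be non-zero of order $r$, so that $c_r\ne0$ by \eqref{eq:reflect}. Comparing the coefficients of $T^{r+2}$ in $SL_k=L_{k+h}S$ shows that $c_r$ solves \eqref{eq:top} for $\rho=f$. Hence $h\in\Lambda$. If $h=0$, then $r$ is even, and $c_r$ is a constant multiple of the coefficient of $T^r$ in $L^{r/2}\in\Sy(0)$. By \eqref{eq:reflect}, subtracting that multiple of $L^{r/2}$ leaves zero or an operator of lower order. We conclude by induction.
\end{proof}

\subsection{Non-Zero Shifts}
\begin{definition}
The \emph{fundamental shift operators} are the elementary operators
\[
S_J:=A_J(z)T+A_J(z^{-1})T^{-1},\qquad
A_J(z):=\frac{z^{-\kappa}}{1-z^2}\prod_{j\in J}(1-q^{-1/2}u_jz).
\]
In the notation of \cite{vHS24}, $G^q_+=-S_\emptyset$, $G^q_-=-q^{-1/2}S_{\{1,2,3,4\}}$ and $E^q_{ij}=S_{\{i,j\}}$.
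\end{definition}

The following is due to \cite{AsWi85,KaMi89}. We include the proof.

\begin{proposition}\label{prop:sym-factor}
With $p(t):=q^{-\kappa/2}\tau\,(t-\mu_J-\mu_J^{-1})$ we have
\[
S_{\bar J,k+v_J}S_{J,k}=p(L_k),\qquad S_{J,k}S_{\bar J,k+v_J}=p(L_{k+v_J}).
\]
Consequently $S_J\in\Sy(v_J)$, and $S_JP_{n,k}=(q^{-n/2}-w_Jq^{n/2})P_{n+\kappa,k+v_J}$.
\end{proposition}
\begin{proof}
For $Q\in\A_0$, the function $S_JQ=(1+s_1)(A_J\,TQ)$ is an anti-symmetric Laurent polynomial divided by $z-z^{-1}$, so it lies in $\A_0$. At $z=0$ we have $A_J(z)\sim z^{-\kappa}$ and $A_J(z^{-1})\sim-w_Jz^{-\kappa}$. Hence $S_J$ maps $\lambda z^{-n}+O(z^{1-n})$ to
\begin{equation}\label{eq:lead}
\lambda q^{-n/2}(1-\tau q^n/\mu_J)\,z^{-n-\kappa}+O(z^{1-n-\kappa}).
\end{equation}

Both sides of the first identity involve only $T^{\pm2}$ and $1$. Their coefficients of $T^2$ agree, because
\[
A_{\bar J,k+v_J}(z)\,A_{J,k}(q^{1/2}z)=q^{-\kappa/2}\tau f(z).
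\]
By \eqref{eq:reflect} they differ by a function, so it suffices to apply them to $1$. By \eqref{eq:lead} and \eqref{eq:mu}, the left-hand side gives an element of $\A_0$ of the form
\[
q^{-\kappa/2}(1-\tau/\mu_J)(1-\tau\mu_J)+O(z).
\]
Such an element is constant, and this constant is $p(\tau+\tau^{-1})=p(L_k)1$.

The second identity is the first one for $(\bar J,k+v_J)$. Together they give $S_Jp(L_k)=p(L_{k+v_J})S_J$, that is, $S_JL_k=L_{k+v_J}S_J$. The action on $P_n$ is read off from \eqref{eq:lead}.
\end{proof}

We state the next lemma so that it also covers the non-symmetric case.

\begin{lemma}\label{lem:division}
Let $R=K[t]$ and $H_0,\dots,H_N\in\D$, or let $R=K[t,t^{-1}]$ and $H_0,\dots,H_N\in\D^\times$. For $1\le l\le N$, let $U_l,V_l$ be elementary operators with
\[
U_lH_{l-1}=H_lU_l,\qquad V_lH_l=H_{l-1}V_l,\qquad V_lU_l=p_l(H_{l-1}),
\]
where the $p_l\in R$ are pairwise coprime. Assume that for all $F\in R$ and all $l$,
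\begin{equation}\label{eq:star}
F(H_l)\in\D V_l\quad\Longrightarrow\quad p_l\mid F.
\end{equation}
If $S\in\D$ satisfies $V_1\cdots V_NS=F(H_0)$ for some $F\in R$, then $S=U_N\cdots U_1G(H_0)$ for some $G\in R$.
\end{lemma}
\begin{proof}
Multiplying on the right by $V_1\cdots V_l$ gives
\[
V_1\cdots V_N\,S\,V_1\cdots V_l=F(H_0)\,V_1\cdots V_l=V_1\cdots V_l\,F(H_l).
\]
Cancelling $V_1\cdots V_l$ on the left, we see that $F(H_l)\in\D V_l$. So every $p_l$ divides $F$, say $F=p_1\cdots p_NG$. Then
\[
V_1\cdots V_N\,S=F(H_0)=V_1\cdots V_N\,U_N\cdots U_1\,G(H_0),
\]
and we cancel once more.
\end{proof}

\begin{theorem}\label{thm:sym}
Let $h=v_{J_1}+\dots+v_{J_N}$ be a reduced expression of $h\in\Lambda$. Then $\Sy(h)$ is a free $K[L]$-module of rank one, generated by $S_{J_N,k^{(N-1)}}\cdots S_{J_1,k^{(0)}}$.
\end{theorem}
\begin{proof}
Take $H_l=L_{k^{(l)}}$, $U_l=S_{J_l,k^{(l-1)}}$ and $V_l=S_{\bar J_l,k^{(l)}}$. By Proposition~\ref{prop:sym-factor}, $p_l$ is linear with root $\mu^{(l)}+1/\mu^{(l)}$. These roots are distinct by Lemma~\ref{lem:distinct}.

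The left ideal $\D V_l$ contains $p_l(H_l)=U_lV_l$. If it contains $F(H_l)$, it therefore contains the remainder of $F$ modulo $p_l$. This remainder is a constant, so it vanishes by Lemma~\ref{lem:order}(ii). Thus \eqref{eq:star} holds.

For $S\in\Sy(h)$ we have $V_1\cdots V_NS\in\Sy(0)=K[L]$, so Lemma~\ref{lem:division} shows that $U_N\cdots U_1$ generates $\Sy(h)$. Finally, $U_N\cdots U_1G(L)=0$ implies $G(L)=0$, and hence $G=0$ because $L$ has infinitely many eigenvalues.
\end{proof}

\begin{corollary}
Every symmetric shift operator is a $K$-linear combination of products of fundamental shift operators.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:sym-factor} this holds for $L$. Now apply Theorems~\ref{thm:sym-zero} and~\ref{thm:sym}.
\end{proof}

\section{Non-Symmetric Shift Operators}\label{sec:nonsym}
\begin{definition}
A \emph{non-symmetric shift operator} with shift $h\in\Q^4$ is an operator $S\in\D$ with $S\A\subset\A$ and $SY_k=Y_{k+h}S$. These operators form the space $\Sn(h)$.
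\end{definition}

Since $T^ns_1=T^{n+1}\pi$, this is the definition of \cite{vHS24}.

\subsection{Zero Shift}
\begin{theorem}\label{thm:ns-zero}
We have $\Sn(0)=K[Y,Y^{-1}]$, and $\Sn(h)=0$ for $h\notin\Lambda$.
\end{theorem}
\begin{proof}
Let $S\in\Sn(h)$ be non-zero of order $r$, written as in \eqref{eq:X}. Using \eqref{eq:Ytop}, we compare the terms of order $r+2$ in $SY_k^{-1}=Y_{k+h}^{-1}S$. The term $T^{-r-2}\pi$ occurs only on the left and $T^{r+2}\pi$ only on the right, which forces $d_{-r}=d_r=0$. The coefficient of $T^{r+2}$ shows that $c_r$ solves \eqref{eq:top} for $\rho=f$. Likewise, the coefficient of $T^{-r-2}$ in $SY_k=Y_{k+h}S$ shows that $c_{-r}(z^{-1})$ solves \eqref{eq:top} for $\rho=g$. One of $c_{\pm r}$ is non-zero, so $h\in\Lambda$ by Lemma~\ref{lem:top}.

If $h=0$, the same lemma shows that $r$ is even, and that $c_{\pm r}T^{\pm r}$ is a constant multiple of the only term of order $r$ in $Y^{\mp r/2}\in\Sn(0)$. For $r=0$ this says that $S$ is constant. For $r>0$ we subtract these two multiples and conclude by induction.
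\end{proof}

\subsection{Construction}
\begin{definition}
Given $J$, put $e=1$ if $|J\cap\{1,2\}|$ is even and $e=0$ otherwise. Put $i=\lfloor|J\cap\{1,2\}|/2\rfloor$, $i'=\lfloor|J\cap\{3,4\}|/2\rfloor$, and
\[
\phi(z):=z^{-i}\prod_{j\in J\cap\{1,2\}}(1-q^{-1/2}u_jz),\qquad
\chi(z):=z^{-i'}\prod_{j\in J\cap\{3,4\}}(1-q^{-1/2}u_jz).
\]
Define the elementary operator
\begin{equation}\label{eq:Sigma}
\Sigma_J:=\frac{z^e\phi(z)\chi(z)}{1-z^2}\,T
+\frac{(q/z)^e\phi(q/z)\chi(1/z)}{1-q/z^2}\,T^{-1}
+\frac{(q-1)z^e\phi(z)\chi(1/z)}{(1-z^2)(1-q/z^2)}\,\pi,
\end{equation}
and call its three coefficients $A,B,C$. Since $e-i-i'=-\kappa$, we have $A=A_J$.
\end{definition}

\begin{lemma}\label{lem:scalar}
Let $\psi\in Kz^{e-1}+Kz^e$ and $\gamma\in\F_0$. Then
\[
\Sigma_J\bigl(\phi(q^{1/2}z)\,\psi(z)\,\gamma(z)\bigr)=\phi(z)\,\psi(q^{1/2}z)\,\bigl(D(z)\gamma(q^{1/2}z)+D(1/z)\gamma(q^{1/2}/z)\bigr),
\]
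where $D(z):=z^e\phi(qz)\chi(z)/(1-z^2)$. The last factor lies in $\F_0$.
\end{lemma}
\begin{proof}
We may assume that $\psi=z^{e-m}$ with $m\in\{0,1\}$. The first term of \eqref{eq:Sigma} gives the first summand. As $\gamma(q^{-1/2}z)=\gamma(q^{1/2}/z)$, the other two terms give $\phi(z)\psi(q^{1/2}z)\gamma(q^{1/2}/z)$ times
\[
z^{-e}\phi(q/z)\chi(1/z)\,\frac{q^m(1-z^2)+(q-1)z^{2m}}{(1-z^2)(1-q/z^2)}.
\]
For both values of $m$ the numerator is $q-z^2$, so this expression equals $D(1/z)$.
\end{proof}

\begin{proposition}\label{prop:ns-shift}
We have $\Sigma_J\in\Sn(v_J)$.
\end{proposition}
\begin{proof}
Let $Q\in\A$. Away from $0$ and $\infty$, the function $\Sigma_JQ$ can only have simple poles at $z^2=1$ and $z^2=q$. At $z^2=1$ we have $TQ=\pi Q$ and $C/A=-1$. At $z^2=q$ we have $T^{-1}Q=\pi Q$ and $C/B=-1$. So the residues cancel, and $\Sigma_J\A\subset\A$.

Since $Y=(T_0z^{-e})(z^eT_1)$, it remains to show that
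\begin{equation}\label{eq:two}
\Sigma_J\,(z^eT_{1,k})=(z^eT_{1,k+v_J})\,\Sigma_J,\qquad
\Sigma_J\,(T_{0,k}z^{-e})=(T_{0,k+v_J}z^{-e})\,\Sigma_J.
\end{equation}

The operator $T_1$ is $\F_0$-linear, with $T_1(1)=\tau_1$ and $T_1(z)=\tau_1^{-1}(z^{-1}-a-b)$. Writing $\delta:=z^{-1}(1-az)(1-bz)=\tau_1(T_1-\tau_1)(z)$, we find the following eigenbases of $K(z)$ over $\F_0$:
\begin{align*}
T_1(1)&=\tau_1,& T_1(\delta)&=-\tau_1^{-1}\delta,\\
zT_1(1-az)&=-\widetilde\tau_1(1-az),& zT_1(1-bz)&=\widetilde\tau_1^{-1}(1-bz).
\end{align*}
The shift $v_J$ fixes $\tau_1$ if $e=0$ and $\widetilde\tau_1$ if $e=1$, so it does not change the eigenvalues of $z^eT_1$. For $j=1,2$ put
\[
\theta_j(z):=\phi(q^{1/2}z)\psi_j(z),\qquad
\psi_j(z):=\begin{cases}z^{e-1}(1-u_jz)&j\notin J\\ z^{e-1}(z-u_j)&j\in J.\end{cases}
\]
Because $(1-u_jz)(z-u_j)\in z\F_0$, the pair $(\theta_1,\theta_2)$ equals, up to non-zero factors from $\F_0$,
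\[
(1-az,\,1-bz),\qquad(1,\,\delta),\qquad(\delta,\,1),\qquad(1-bz,\,1-az)
\]
for $J\cap\{1,2\}=\emptyset,\{1\},\{2\},\{1,2\}$, respectively. So the $\theta_j\F_0$ are the two eigenspaces of $z^eT_1$. Now $\phi(z)\psi_j(q^{1/2}z)$ is a constant multiple of $\theta_{j,k+v_J}$. By Lemma~\ref{lem:scalar}, $\Sigma_J$ therefore maps $\theta_{j,k}\F_0$ into $\theta_{j,k+v_J}\F_0$. This proves the first relation in \eqref{eq:two}.

For the second relation we conjugate by $\omega:=z^e\pi$. Let $k^\circ$ be the label obtained by interchanging $(\tau_0,\widetilde\tau_0)$ with $(\tau_1,\widetilde\tau_1)$, and let $J^\circ$ be the image of $J$ under $1\leftrightarrow3$, $2\leftrightarrow4$. Then $(k+v_J)^\circ=k^\circ+v_{J^\circ}$, and $J^\circ$ has the same $e$ as $J$. From $\pi T_{0,k}\pi=T_{1,k^\circ}$ we get
\[
\omega\,(T_{0,k}z^{-e})\,\omega^{-1}=q^{-e/2}z^eT_{1,k^\circ}.
\]
Moreover,
\[
\omega\Sigma_J\omega^{-1}=q^{-e/2}B(q^{1/2}/z)\,T+q^{e/2}A(q^{1/2}/z)\,T^{-1}+q^{-e/2}z^{2e}C(q^{1/2}/z)\,\pi.
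\]
This is \eqref{eq:Sigma} with $\phi(z),\chi(z)$ replaced by $\chi(q^{-1/2}z),\phi(q^{1/2}z)$, so it is a non-zero constant multiple of $\Sigma_{J^\circ,k^\circ}$. The second relation is thus the first one for $(J^\circ,k^\circ)$.
\end{proof}

\begin{proposition}\label{prop:action}
For $n\in\N_0$ we have
\begin{align*}
\Sigma_JE_{-n,k}&=\bigl(q^{-n/2}-q^iw_Jq^{n/2}\bigr)E_{-n-\kappa,k+v_J},\\
\Sigma_JE_{n+1,k}&=\bigl(q^{e-i}q^{-(n+1)/2}-w_Jq^{(n+1)/2}\bigr)E_{n+1+\kappa,k+v_J}.
\end{align*}
\end{proposition}
\begin{proof}
If $J=\emptyset$ and $n=0$, the two eigenvalues do not occur in the spectrum of $Y_{k+v_J}$, and both sides of both equations vanish. Otherwise, \eqref{eq:eigen} shows that the left-hand sides are multiples of the stated polynomials. We read off the factors from
\begin{align*}
A&\sim z^{-\kappa},& B&\sim-q^iw_Jz^{-\kappa},& C&=O(z^{1-\kappa}),& \pi E_{-n}&=O(z^{-n})&&\text{at }z=0,\\
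A&\sim-w_Jz^{\kappa},& B&\sim q^{e-i}z^{\kappa},& C&=O(z^{\kappa}),& \pi E_{n+1}&=O(z^{n})&&\text{at }z=\infty.
\end{align*}
In both cases the term $C\pi$ does not contribute to the leading coefficient.
\end{proof}

Composing the $\Sigma_J$ gives an element of $\Sn(h)$ for every $h\in\Lambda$, and it is non-zero by Lemma~\ref{lem:order}(ii). Together with Theorem~\ref{thm:ns-zero}, this proves (B).

\begin{remark}
The $\Sigma_J$ are the operators of \cite[Section~4.3]{vHS24}. Indeed, let $\gamma\in\A_0$, and write $u_j',\delta'$ for $u_j,\delta$ at the label $k+v_J$. Since $\Sigma_J$ respects the eigenspaces above, comparing the coefficients of $T\gamma$ gives
\begin{align*}
\Sigma_J\bigl((1-u_jz)\gamma\bigr)&=(1-u_j'z)\,S_{J,k+\epsilon_j}\gamma\quad(j=1,2)&&\text{if }e=1,\\
\Sigma_J\gamma=S_{J,k}\gamma,\qquad \Sigma_J(\delta\gamma)&=q^{-1/2}\delta'\,S_{J,k+\epsilon_1+\epsilon_2}\gamma&&\text{if }e=0.
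\end{align*}
These are the diagonal matrix shift operators considered there, with
\begin{align*}
\mathcal G^q_+&=-q^{-1/2}\Sigma_\emptyset,&\mathcal E^q_{1,+}&=q^{1/2}\Sigma_{\{1,2\}},&\mathcal E^q_{2,+}&=\Sigma_{\{1,3\}},\\
\mathcal G^q_-&=-\Sigma_{\{1,2,3,4\}},&\mathcal E^q_{1,-}&=q^{-1/2}\Sigma_{\{3,4\}},&\mathcal E^q_{2,-}&=\Sigma_{\{2,4\}}.
\end{align*}
Proposition~\ref{prop:action} reproduces the list of their actions, except that in the version of December 2024 the prefactors $q^{\pm1/2}$ of $\mathcal E^q_{1,\pm}E_{-n}$ are interchanged.
\end{remark}

\subsection{Non-Zero Shifts}
\begin{lemma}\label{lem:ns-factor}
Let $p_{J,k}(t):=q^{-\kappa/2}\tau\,t^{-1}(1-q^i\mu_J^{-1}t)(1-q^{e-i}\mu_Jt)$.
\begin{enumerate}
\item We have $\Sigma_{\bar J,k+v_J}\Sigma_{J,k}=p_{J,k}(Y_k)$ and $p_{\bar J,k+v_J}=p_{J,k}$.
\item If $F\in K[t,t^{-1}]$ and $F(Y_k)\in\D\Sigma_{J,k}$, then $p_{J,k}$ divides $F$.
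\end{enumerate}
\end{lemma}
\begin{proof}
(i) Passing to $(\bar J,k+v_J)$ replaces $\kappa,\tau,i,\mu_J$ by $-\kappa,q^{-\kappa}\tau,e-i,\mu_J^{-1}$ and fixes $e$, which gives the second claim. By Theorem~\ref{thm:ns-zero}, the product is a Laurent polynomial in $Y_k$. By Proposition~\ref{prop:action}, it acts on $E_{-n}$ by $p_{J,k}(\tau q^n)$ for all $n\geq1$, and this determines the Laurent polynomial.

(ii) By (i) we may replace $F$ by its remainder $\alpha t+\beta$ modulo $p_{J,k}$. Multiplying on the left by $T_0^{-1}$ gives
\[
\alpha T_1+\beta T_0^{-1}=X\Sigma_J
\]
for some $X\in\D$. The left-hand side has order at most one, so $X=x+y\pi$ with $x,y\in K(z)$ by Lemma~\ref{lem:order}(ii). The coefficients of $s_1$ and $s_0$ give $\alpha\bm c_1(z)=yB(q^{1/2}/z)$ and $\beta\bm c_0(z)=yA(q^{1/2}/z)$, whence
\[
\alpha\,\bm c_1(z)\,A(q^{1/2}/z)=\beta\,\bm c_0(z)\,B(q^{1/2}/z).
\]
Put $z=a$ if $1\in J$, and $z=a^{-1}$ otherwise. At this point the left-hand side vanishes, whereas $\bm c_0(z)B(q^{1/2}/z)$ is finite and non-zero. So $\beta=0$, and then $\alpha=0$.
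\end{proof}

\begin{theorem}\label{thm:ns}
Let $h=v_{J_1}+\dots+v_{J_N}$ be a reduced expression of $h\in\Lambda$. Then $\Sn(h)$ is a free $K[Y,Y^{-1}]$-module of rank one, generated by $\Sigma_{J_N,k^{(N-1)}}\cdots\Sigma_{J_1,k^{(0)}}$.
\end{theorem}
\begin{proof}
Take $H_l=Y_{k^{(l)}}$, $U_l=\Sigma_{J_l,k^{(l-1)}}$ and $V_l=\Sigma_{\bar J_l,k^{(l)}}$. By Lemma~\ref{lem:ns-factor}(i), the roots of $p_l$ are $q^{-i}\mu^{(l)}$ and $q^{i-e}/\mu^{(l)}$, where $i$ and $e$ depend only on $J_l$. So the $p_l$ are pairwise coprime by Lemma~\ref{lem:distinct}. Condition \eqref{eq:star} is Lemma~\ref{lem:ns-factor}(ii) for $(\bar J_l,k^{(l)})$. For $S\in\Sn(h)$ we have $V_1\cdots V_NS\in K[Y,Y^{-1}]$ by Theorem~\ref{thm:ns-zero}, so Lemma~\ref{lem:division} applies. Freeness follows as in Theorem~\ref{thm:sym}.
\end{proof}

\begin{corollary}
Every non-symmetric shift operator is a $K$-linear combination of products of the operators $\Sigma_J$.
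\end{corollary}
\begin{proof}
By Lemma~\ref{lem:ns-factor}(i) this holds for $Y^{-1}+q^eY$ with $e=0,1$, and hence for $Y^{\pm1}$. Now apply Theorems~\ref{thm:ns-zero} and~\ref{thm:ns}.
\end{proof}

\begin{thebibliography}{OpTL24}
\bibitem[AsWi85]{AsWi85} R.~Askey and J.~Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no.~319.
\bibitem[Ban99]{Ban99} G.~Bangerezako, \emph{The factorization method for the Askey--Wilson polynomials}, J. Comput. Appl. Math. \textbf{107} (1999), arXiv:math/9805143.
\bibitem[Ch95]{Ch95} I.~Cherednik, \emph{Double affine Hecke algebras and Macdonald's conjectures}, Ann. of Math. \textbf{141} (1995), 191--216.
\bibitem[HaIl06]{HaIl06} L.~Haine and P.~Iliev, \emph{Askey--Wilson type functions, with bound states}, Ramanujan J. \textbf{11} (2006), arXiv:math/0203136.
\bibitem[InHu51]{InHu51} L.~Infeld and T.~E.~Hull, \emph{The factorization method}, Rev. Modern Phys. \textbf{23} (1951), 21--68.
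\bibitem[KaMi89]{KaMi89} E.~G.~Kalnins and W.~Miller, Jr., \emph{Symmetry techniques for $q$-series: Askey--Wilson polynomials}, Rocky Mountain J. Math. \textbf{19} (1989), 223--230.
\bibitem[KoBo11]{KoBo11} T.~H.~Koornwinder and F.~Bouzeffour, \emph{Nonsymmetric Askey--Wilson polynomials as vector-valued polynomials}, Appl. Anal. \textbf{90} (2011), arXiv:1006.1140.
\bibitem[Mac03]{Mac03} I.~G.~Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge Tracts in Mathematics 157, Cambridge University Press, 2003.
\bibitem[Opd89]{Opd89} E.~M.~Opdam, \emph{Some applications of hypergeometric shift operators}, Invent. Math. \textbf{98} (1989), 1--18.
\bibitem[OpTL24]{OpTL24} E.~Opdam and V.~Toledano Laredo, \emph{On Harish-Chandra's isomorphism}, arXiv:2412.17525.
\bibitem[Sch23]{Sch23} P.~Schl\"osser, \emph{Intermediate Macdonald polynomials and their vector versions}, preprint, 2023.
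\bibitem[vHS24]{vHS24} M.~van Horssen and P.~Schl\"osser, \emph{Non-symmetric Askey--Wilson shift operators}, arXiv:2412.03169.
\bibitem[vHvP24]{vHvP24} M.~van Horssen and M.~van Pruijssen, \emph{Non-symmetric Jacobi polynomials of type $BC_1$ as vector-valued polynomials, Part 2: Shift operators}, preprint, 2024.
\end{thebibliography}

\end{document}
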